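\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\un}{\operatorname{un}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Positive knots and the perturbed Alexander invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boninger conjectured that the perturbed Alexander invariant $\rho_1$ of a positive knot, written in the Conway variable, has no positive coefficients. We prove this conjecture, and show that it is the first-order case of a positivity theorem for a full quantum invariant: the Links--Gould polynomial of a positive link is a polynomial in $(t_0-1)(1-t_1)$ and $t_0t_1-1$ with non-negative coefficients. When positive full twists are added to a positive knot diagram, all finite differences of these coefficients are non-negative as well. Along the way we identify $\rho_1$ with a derivative of the Links--Gould polynomial, which extends $\rho_1$ to links.
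\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset S^3$ be a {\em positive} knot, meaning that $K$ has a diagram in which all crossings have sign $+1$. By a theorem of Cromwell, the Conway polynomial $\nabla_K(z)$ has non-negative coefficients \cite[Corollary 2.1]{cro89}. The Vassiliev invariants of orders two and three also have a fixed sign on positive knots, as one sees from their Gauss diagram formulas \cite{sto03}.

Here we consider the corresponding question for the {\em perturbed Alexander invariant} $\rho_1(K)\in\Z[T,T^{-1}]$ of Bar-Natan and van der Veen \cite{bnvdv21,bnvdv22}. Assuming two conjectured properties, that $\rho_1$ is symmetric and divisible by $(1-T)^2$, Boninger defined the {\em perturbed Conway invariant} $\delta_1$ by
$$
\rho_1(K)=z^2\,\delta_1(K)(z),\qquad z=T^{-1/2}-T^{1/2}.
$$
He conjectured that $\delta_1(K)$ has no positive coefficients when $K$ is positive, and checked this through ten crossings \cite[Conjecture 1.5]{bon24}. We prove a strict form of his conjecture. For polynomials $f$ and $f'$, write $f\succeq f'$ if $f-f'$ has non-negative coefficients.

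\begin{thm}\label{thm:main}
For every knot $K$ the invariant $\rho_1(K)$ is symmetric and divisible by $(1-T)^2$, so that $\delta_1(K)\in\Z[z^2]$ is defined. If $K$ is positive, then
$$
-\delta_1(K)\ \succeq\ \frac{1}{2z}\,\nabla_K\,\frac{d\nabla_K}{dz}\ \succeq\ 0 .
$$
If $K$ is positive of genus $g\geq1$, then $\delta_1(K)$ has degree $4g-2$, and the coefficients of $1,z^2,\dots,z^{4g-2}$ are all strictly negative.
\end{thm}

Cromwell's theorem and Theorem \ref{thm:main} turn out to be the first two members of an infinite sequence of inequalities. Let $\LG_L(t_0,t_1)$ be the Links--Gould polynomial of a link $L$, the quantum invariant attached to the four-dimensional representations of $U_q\mathfrak{gl}(2|1)$ \cite{lg92,dkl99}. It is a symmetric Laurent polynomial, so there is a unique $\Lambda_L\in\Z[y,h,(1+h)^{-1}]$ with
$$
\LG_L(t_0,t_1)=\Lambda_L(y,h),\qquad y=(t_0-1)(1-t_1),\quad h=t_0t_1-1 .
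$$
We regard $\Lambda_L$ as a Conway form of $\LG_L$, a point of view which goes back to Ishii \cite{ish06}. It satisfies $\Lambda_L(z^2,0)=\nabla_L(z)^2$ \cite{koh16}. Our central result is the following.

\begin{thm}\label{thm:lg}
If $L$ is a positive link, then $\Lambda_L$ is a polynomial in $y$ and $h$ with non-negative integer coefficients.
\end{thm}

The connection with $\rho_1$ is made by the term linear in $h$.

\begin{thm}\label{thm:deriv}
Let $L$ be a knot, or more generally a link with $\nabla_L\neq0$. The formula defining $\rho_1$, applied to any connected long diagram of $L$, gives
$$
-\rho_1(L)=\frac{\partial\Lambda_L}{\partial h}(z^2,0)+\frac z2\,\nabla_L\,\frac{d\nabla_L}{dz}.
$$
\end{thm}

In particular the result does not depend on which component of $L$ is cut open, and the right side defines $\rho_1$ for every link. This solves the problem raised in \cite[Remark 2.2]{bon24}. Theorem \ref{thm:lg} then gives $-\rho_1(L)\succeq0$ for all positive links.

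The first two $(2,q)$-torus knots illustrate all three theorems:
\begin{align*}
\Lambda_{{\bf T}(2,3)}&=1+(2+h)y+y^2,\\
\Lambda_{{\bf T}(2,5)}&=1+(6+7h+4h^2+h^3)y+(11+10h+3h^2)y^2+(6+3h)y^3+y^4,\\
-\delta_1({\bf T}(2,3))&=2+z^2,\\
-\delta_1({\bf T}(2,5))&=10+21z^2+12z^4+2z^6 .
\end{align*}
The coefficients increase when a twist is added. This too is a general phenomenon, which complements the asymptotic results of \cite{bon24}.

\begin{thm}\label{thm:twist}
Fix a positive knot diagram, and in it either a set of coherently oriented parallel strands or a pair of oppositely oriented parallel strands. Let $K_t$ be the knot obtained by inserting $t$ full twists, with positive crossings, on these strands. Then there are polynomials $B_0,B_1,\dots$ in $y$ and $h$, with non-negative integer coefficients, such that
$$
\Lambda_{K_t}=\sum_{m=0}^t\binom tm B_m\qquad\text{for all }t\geq0 .
$$
Thus every coefficient of $\Lambda_{K_t}$ and of $-\delta_1(K_t)$ has non-negative finite differences of all orders in $t$.
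\end{thm}

\subsection{Random walks, and Euler paths}

We use the random walk model of Jones and of Lin, Tian and Wang \cite{jon87,ltw98}, in which a particle moving along a diagram may jump from the over-strand to the under-strand at a crossing. There is a second model in which it may only jump upward. Harper and Kohli recently showed that $\LG$ is obtained by coupling the determinants of these two models, crossing by crossing, and used this to prove Ishii's conjecture on alternating links \cite{hk26}. Chrisman, Harper, Kohli and Tahar rewrote the formula in terms of flows and of pairs of Kauffman states \cite{chkt26}. Their formula is an essential input to this paper.

The sum over pairs of Kauffman states is free of cancellation for alternating diagrams, but it does not display the positivity we want. Instead we expand each determinant over {\em Euler paths}, the walks which use every strand exactly once. For a single determinant this recovers the known state sum for the Conway polynomial, due to Jaeger \cite{jae90} and Chmutov, Khoury and Rossi \cite{ckr09}. For the coupled determinants it gives a sum over pairs consisting of an ascending path and a descending path. Whitney's formula for the turning number of a plane curve constrains the two paths in opposite ways. As a result, the weight of each pair has non-negative coefficients in $y$ and $h$ once it is symmetrized in $t_0$ and $t_1$.

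\subsection{Further Discussion}

Boninger also suggested that his conjecture should have a higher order analog \cite{bon24}. Theorem \ref{thm:lg} provides one, for the expansion of $\LG$. The most direct analog for the expansion of the colored Jones polynomial is false. Indeed, Habiro's formula \cite{mas03} for the $N$th colored Jones polynomial of the positive trefoil is
$$
\sum_{k\geq0}(-1)^kq^{k(k+3)/2}\prod_{j=1}^k(z^2+2-q^j-q^{-j}),\qquad z^2=q^N-2+q^{-N}.
$$
Putting $q=e^\hbar$ and expanding with $z$ fixed gives
$$
\frac1{1+z^2}-\hbar\,\frac{2z^2+z^4}{(1+z^2)^3}+\hbar^2\,\frac{2-4z^2+3z^4+4z^6+z^8}{2(1+z^2)^5}+\cdots.
$$
The numerator of the $\hbar$ term is $\rho_1$, while the next numerator has coefficients of both signs. We make no claim about other normalizations of the higher invariants in \cite{bnvdv21}.

Our argument needs exactly two determinants, one for each direction of jumping, and it does not settle the following problems.

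\begin{prob}
Extend Theorem \ref{thm:lg} to the Links--Gould invariants of $U_q\mathfrak{gl}(m|1)$ for $m\geq3$.
\end{prob}

\begin{prob}
Extend Theorem \ref{thm:main} to the two-variable invariant $\theta$ of \cite{bnvdv25}, which determines $\rho_1$ by \cite{mur26}.
\end{prob}

\subsection{Outline}

Section \ref{sec:background} reviews $\rho_1$, Kauffman states and the formula of Harper and Kohli. Section \ref{sec:euler} gives the expansion over Euler paths. We prove Theorems \ref{thm:lg} and \ref{thm:twist} in Section \ref{sec:lg}, and Theorems \ref{thm:deriv} and \ref{thm:main} in Section \ref{sec:rho}. Section \ref{sec:lemma} proves a determinant identity stated in Section \ref{sec:background}.

\section{Background and conventions}\label{sec:background}

\subsection{Upright diagrams and the $\rho_1$ invariant}

Throughout, $D$ is a connected {\em long diagram} of an oriented link $L$. Thus $D$ lies in the unit square, and consists of one arc running from the bottom side to the top side together with any number of closed curves. We take $D$ to be {\em upright}: it points upward at its two ends and near each crossing. A connected link diagram, cut open at any point, can be brought into this form without changing its crossings. The {\em strands} of $D$ are the edges of the underlying graph. We write $\varphi_e$ for the counterclockwise turning number of a strand $e$, $\varphi(D)=\sum_e\varphi_e$ for the total turning number, $w(D)$ for the writhe, and $n$ for the number of crossings.

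At a crossing $c$ we write $\sigma$ for the sign, $i$ and $i^+$ for the incoming and outgoing over-strands, and $j$ and $j^+$ for the incoming and outgoing under-strands. Inside a sum or product over $c$, these symbols refer to the crossing $c$. By planarity $i\neq i^+$ and $j\neq j^+$.

Given variables $a=(a_c)$ and $b=(b_c)$, let $A(a,b)$ be the matrix indexed by strands whose non-zero entries are
$$
A_{i,i^+}=a_c,\qquad A_{i,j^+}=1-a_c,\qquad A_{j,j^+}=b_c,\qquad A_{j,i^+}=1-b_c
$$
for each crossing $c$. Set
$$
\Pi(a,b)=\det(I-A(a,b)).
$$
The random walk model of \cite{ltw98} is the case $a_c=T^\sigma$, $b_c=1$, which we abbreviate $(T^\sigma,1)$. In that case
\begin{equation}\label{eq:alex}
\Delta_L:=T^{-(\varphi(D)+w(D))/2}\,\Pi(T^\sigma,1)=\nabla_L(z),\qquad z=T^{-1/2}-T^{1/2};
\end{equation}
see \cite{bnvdv22} for knots, and (\ref{eq:kauffman}) below in general.

\begin{defn}[\cite{bnvdv22}]\label{def:rho}
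Suppose $\Delta_L\neq0$, and let $G=(g_{ef})=(I-A(T^\sigma,1))^{-1}$. Put
$$
R_1(c)=\sigma\big(g_{ji}(g_{j^+,j}+g_{j,j^+}-g_{ij})-g_{ii}(g_{j,j^+}-1)-\tfrac12\big)
$$
and
$$
\rho_1=\Delta_L^2\Big(\sum_cR_1(c)-\sum_e\varphi_e\,(g_{ee}-\tfrac12)\Big).
$$
\end{defn}

\subsection{Flows and Kauffman states}

The diagram divides the square into two {\em outer} regions, on the left and right, and $n$ {\em inner} regions. We label the four corners at a crossing by pairs $(u,v)\in\{0,1\}^2$, where $u=1$ if the corner borders the incoming over-strand there, and $v=1$ if it borders the incoming under-strand. The top corner is then $(0,0)$ and the bottom corner is $(1,1)$.

A {\em flow} is a function $k$ from the strands to an abelian group such that $k_i+k_j=k_{i^+}+k_{j^+}$ at each crossing. Since $D$ is planar, every flow has the form $k_e=H(l(e))-H(r(e))$, where $H$ is a function on regions and $l(e)$, $r(e)$ are the regions to the left and right of $e$. Writing $H_{uv}$ for the value of $H$ at the corner $(u,v)$ of $c$, we have
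\begin{equation}\label{eq:corners}
\begin{aligned}
H_{10}-H_{11}&=\sigma k_i, &\qquad H_{00}-H_{01}&=\sigma k_{i^+},\\
H_{11}-H_{01}&=\sigma k_j, & H_{10}-H_{00}&=\sigma k_{j^+}.
\end{aligned}
\end{equation}
Let $F$ be the lattice of integer flows which vanish on the initial strand. These correspond to integer functions $H$ vanishing on both outer regions, so $F$ has rank $n$.

A {\em Kauffman state} $S$ is a choice of one corner $(u_c(S),v_c(S))$ at each crossing $c$, such that each inner region contains exactly one chosen corner \cite{kau83}. The next lemma is a weighted form of Kauffman's expansion of the Alexander determinant. The cases $a=1$ and $b=1$ appear in \cite{chkt26}. We need both sets of variables at once, and give a proof in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:deferred}
Let $\ell_c(k)=k_{i^+}-a_ck_i-(1-b_c)k_j$.
\begin{enumerate}
\item For any basis $k^1,\dots,k^n$ of $F$ we have $\Pi(a,b)=\pm\det(\ell_c(k^m))_{c,m}$, with a sign independent of $a$ and $b$.
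\item We have $\Pi(a,b)=\sum_S\prod_c\omega_c(S)$, where $\omega_c(S)$ equals $1$, $a_c$, $b_c$ or $1-a_c-b_c$ according as $S$ chooses the corner $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ at $c$.
\end{enumerate}
\end{lemma}

In particular, with $\epsilon(S)=\prod_c(-1)^{u_c(S)v_c(S)}$,
\begin{equation}\label{eq:two}
\Pi(a,1)=\sum_S\epsilon(S)\prod_ca_c^{u_c(S)},\qquad \Pi(1,b)=\sum_S\epsilon(S)\prod_cb_c^{v_c(S)} .
\end{equation}
Turning numbers can also be read from any Kauffman state.

\begin{lemma}\label{lem:turning}
For every flow $k$ and every Kauffman state $S$,
\begin{equation}\label{eq:turning}
\sum_e\varphi_ek_e=\sum_c\sigma\big(k_{j^+}u_c-k_{i^+}v_c-(k_{j^+}-k_j)u_cv_c\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:topbottom}
\sum_c\sigma(k_{j^+}-k_i)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Draw the four strands at each crossing with vertical tangents there, so that the top and bottom corners are cusps and the side corners are smooth. Traverse the boundary of a region $R$, keeping $R$ on the left. We switch from travelling against the orientation of $D$ to travelling with it at each top corner, and switch back at each bottom corner. Hence $R$ has the same number $m_R$ of top and of bottom corners. This holds for an outer region too, since we travel in the same sense at both ends of $D$. By (\ref{eq:corners}), $\sigma(k_{j^+}-k_i)=H_{11}-H_{00}$, and (\ref{eq:topbottom}) follows.

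The boundary of $R$ has turning number one. Each cusp contributes $1/2$, and for an outer region the four right angles on the boundary of the square contribute $1$ in total. Therefore
$$
\sum_{l(e)=R}\varphi_e-\sum_{r(e)=R}\varphi_e+m_R=\begin{cases}1&R\text{ inner,}\\0&R\text{ outer.}\end{cases}
$$
Multiply by $H(R)$ and sum over $R$. Since $S$ chooses one corner in each inner region,
$$
\sum_e\varphi_ek_e=\sum_{R\text{ inner}}H(R)-\sum_cH_{00}=\sum_c(H_{u_cv_c}-H_{00}).
$$
By (\ref{eq:corners}) the last summand is $0$, $\sigma k_{j^+}$, $-\sigma k_{i^+}$ or $\sigma(k_j-k_{i^+})$ for the corner $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ respectively. This is (\ref{eq:turning}).
\end{proof}

Taking the constant flow $k=1$ gives $\sum_c\sigma(u_c-v_c)=\varphi(D)$. Thus the {\em Alexander grading} $\mathcal A(S)=\frac12\sum_c\sigma(u_c+v_c-1)$ satisfies
\begin{equation}\label{eq:grading}
\mathcal A(S)=\sum_c\sigma u_c-\frac{w(D)+\varphi(D)}2=\sum_c\sigma v_c-\frac{w(D)-\varphi(D)}2 .
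\end{equation}
Combining this with (\ref{eq:two}), we get
\begin{equation}\label{eq:kauffman}
\Delta_L=\sum_S\epsilon(S)\,T^{\mathcal A(S)},
\end{equation}
and the right side is Kauffman's state sum for $\nabla_L(z)$ \cite{kau83}.

\subsection{The Links--Gould polynomial}

We use three facts about $\LG$. The first two are classical: it vanishes on split links, and
\begin{equation}\label{eq:sym}
\LG_L(t_0,t_1)=\LG_L(t_1,t_0);
\end{equation}
see \cite{dkl99,ish06}. The third is the formula of Harper and Kohli \cite[Theorem 7.8]{hk26}. We quote it in the form given by the first theorem in the introduction of \cite{chkt26}.

\begin{thm}[\cite{hk26,chkt26}]\label{thm:hk}
Let $k^1,\dots,k^m,\dots,k^n$ be a basis of $F$, and expand the polynomial
$$
\det\big(x_ck^m_{j^+}-k^m_j\big)_{c,m}\cdot\det\big(x'_ck^m_i-k^m_{i^+}\big)_{c,m}
$$
in the variables $x_c$, $x'_c$. In each monomial and for each crossing $c$, replace the factor $1$, $x_c$, $x'_c$ or $x_cx'_c$ by $1$, $t_0^\sigma$, $t_1^\sigma$ or $1$ respectively. The result is $\LG_L(t_0,t_1)$.
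\end{thm}

To translate this, put $a_c=x'_c$ and $b_c=x_c^{-1}$. On flows, the form $\ell_c$ equals $-(x'_ck_i-k_{i^+})$ at $(a,1)$, and equals $-x_c^{-1}(x_ck_{j^+}-k_j)$ at $(1,b)$. By Lemma \ref{lem:deferred}(1), the product in Theorem \ref{thm:hk} is $\Pi(a,1)\Pi(1,b)\prod_cx_c$. Hence
\begin{equation}\label{eq:hk}
\LG_L=\E\big[\Pi(a,1)\,\Pi(1,b)\big],
\end{equation}
where $\E$ is the linear map defined for $u_c,v_c\in\{0,1\}$ by
\begin{equation}\label{eq:E}
\E\Big[\prod_ca_c^{u_c}b_c^{v_c}\Big]=\prod_ct_0^{\,\sigma(1-u_c)(1-v_c)}\,t_1^{\,\sigma u_cv_c}.
\end{equation}

\section{Euler paths in tangle Markov chains}\label{sec:euler}

\subsection{An expansion of the determinant}

For the purposes of induction we work with abstract graphs. Let $\Gamma$ be a finite directed graph, not necessarily planar or connected, in which every vertex has two incoming and two outgoing edges. One {\em initial} edge has no starting vertex and one {\em final} edge has no ending vertex. These two edges may coincide, and all other edges have both ends at vertices.

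A {\em passage} through a vertex $c$ is a pair $(e,f)$, where $e$ ends at $c$ and $f$ begins at $c$. Let $A$ be a matrix indexed by edges and supported on passages, such that every row except that of the final edge sums to one. An {\em Euler path} is a walk from the initial edge to the final edge which uses each edge exactly once. It makes two passages through each vertex $c$, and we write $A_c(\gamma)$ for the entry of $A$ at the {\em second} passage of the path $\gamma$ through $c$.

\begin{prop}\label{prop:euler}
With notation as above,
$$
\det(I-A)=\sum_{\gamma}\prod_cA_c(\gamma),
$$
where the sum is over all Euler paths.
\end{prop}

This is a close relative of the correspondence between Euler circuits and spanning trees \cite{best}. The proof imitates the usual computation of skein invariants by descending diagrams.

\begin{proof}
We induct on the number of vertices. Let $e$ be the initial edge, and suppose first that $e$ is also final. If there are no vertices, both sides equal $1$. Otherwise there is no Euler path. The other edges then index a diagonal block of $I-A$ in which every row sums to zero, so the determinant vanishes as well.

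Now suppose $e$ ends at a vertex $c$. Let $f$ be the other edge ending at $c$, and let $f_1,f_2$ be the edges beginning there. Column $e$ of $A$ is zero, so we may delete row and column $e$ from $I-A$ without changing the determinant. Row $f$ of $I-A$ is
$$
A_{f,f_1}({\bf 1}_f-{\bf 1}_{f_1})+A_{f,f_2}({\bf 1}_f-{\bf 1}_{f_2}),
$$
where ${\bf 1}_f$ denotes a standard basis vector. Hence $\det(I-A)=A_{f,f_1}M_1+A_{f,f_2}M_2$, where $M_r$ is the determinant with row $f$ replaced by ${\bf 1}_f-{\bf 1}_{f_r}$. Every Euler path first reaches $c$ along $e$, so its second passage through $c$ is $(f,f_1)$ or $(f,f_2)$.

If $f_r=f$ then $M_r=0$, and no Euler path uses the passage $(f,f_r)$. If $f_r\neq f$, form a graph $\Gamma_r$ by deleting $e$ and $c$ and joining $f$ and $f_r$ into one edge. Its initial edge is the one containing $f_{3-r}$. In $M_r$, add column $f$ to column $f_r$ and expand along row $f$. What remains is the determinant of $I-A$ for $\Gamma_r$. The Euler paths of $\Gamma_r$ correspond to the Euler paths of $\Gamma$ which use $(f,f_r)$, and the order of the passages at all other vertices is preserved. The inductive hypothesis completes the proof.
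\end{proof}

We return to the diagram $D$. At each crossing an Euler path $\gamma$ either {\em goes straight}, using the passages $(i,i^+)$ and $(j,j^+)$, or {\em turns}, using $(i,j^+)$ and $(j,i^+)$. Let $|\gamma|$ be the number of crossings at which it turns. Among the remaining crossings, let $\ov(\gamma)$ count those where the second passage is along the over-strand, and $\un(\gamma)$ those where it is along the under-strand.

\begin{defn}
An Euler path is {\em ascending} if, at every crossing where it turns, it first arrives on the under-strand. It is {\em descending} if at every such crossing it first arrives on the over-strand.
\end{defn}

By Proposition \ref{prop:euler}, $\Pi(a,1)$ is a sum over ascending paths and $\Pi(1,b)$ is a sum over descending paths. The factor contributed by a crossing $c$ is as follows.
\begin{equation}\label{eq:factors}
\begin{array}{l|ccc}
\text{second passage at }c&\text{straight over}&\text{straight under}&\text{turn}\\ \hline
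\text{ascending path}&a_c&1&1-a_c\\
\text{descending path}&1&b_c&1-b_c
\end{array}
\end{equation}

\subsection{Positive diagrams}

\begin{lemma}\label{lem:whitney}
If $D$ is positive, then every Euler path $\gamma$ satisfies
$$
\ov(\gamma)-\un(\gamma)=\varphi(D).
$$
\end{lemma}

\begin{proof}
Smooth $D$ at each crossing where $\gamma$ turns. Then $\gamma$ becomes an immersed arc running from the bottom of the square to the top. Its turning number is $\varphi(D)$, since it uses each strand once and points upward near each crossing. By Whitney's formula \cite{whi37}, the turning number of such an arc is a signed count of its double points. A double point counts $+1$ if the later branch crosses the earlier one from left to right, and $-1$ otherwise. At a positive crossing the over-strand crosses the under-strand from left to right, so this count is $\ov(\gamma)-\un(\gamma)$.
\end{proof}

As a first application we recover some known facts about the Conway polynomial; compare \cite{cro89,jae90,ckr09}.

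\begin{cor}\label{cor:conway}
If $D$ is positive, then $\nabla_L(z)=\sum z^{|\gamma|}$, summed over ascending paths. If $K$ is a positive knot of genus $g$, then $\nabla_K$ has degree $2g$, and the coefficients of $1,z^2,\dots,z^{2g}$ are strictly positive.
\end{cor}

\begin{proof}
We have $\Pi(T,1)=\sum T^{\ov(\gamma)}(1-T)^{|\gamma|}$. Since $\ov(\gamma)+\un(\gamma)+|\gamma|=w(D)$, Lemma \ref{lem:whitney} gives $2\ov(\gamma)=w(D)+\varphi(D)-|\gamma|$. The first claim now follows from (\ref{eq:alex}).

Let $D_c$ be the oriented smoothing of $D$ at $c$, and suppose it is connected. We are free to cut $L$ open on the incoming under-strand of $c$. The ascending paths which turn at $c$ are then exactly the ascending paths of $D_c$, so $\nabla(D)\succeq z\nabla(D_c)$.

Let $\mu$ be the number of components of $L$, and $\nu$ the first Betti number of the Seifert graph of $D$. We show by induction on $n$ that the coefficients of $z^{\mu-1},z^{\mu+1},\dots,z^\nu$ are positive. If $\mu>1$, smooth a crossing between distinct components. This keeps the diagram connected and lowers both $\mu$ and $\nu$ by one. If $\mu=1$ the constant term is $1$. If in addition $\nu>0$, smooth a crossing lying on a cycle of the Seifert graph, which gives a connected diagram with two components and Betti number $\nu-1$. In both cases the claim follows from $\nabla(D)\succeq z\nabla(D_c)$. Finally, a knot satisfies $\deg\nabla_K\leq2g\leq\nu$, so these three numbers are equal.
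\end{proof}

\section{Positivity of the Links--Gould polynomial}\label{sec:lg}

In this section $D$ is positive.

\subsection{Pairs of Euler paths}

A {\em pair} $P=(\gamma,\gamma')$ consists of an ascending path $\gamma$ and a descending path $\gamma'$. The map $\E$ of (\ref{eq:E}) acts on each crossing separately, sending $1,a_c,b_c,a_cb_c$ to $t_0,1,1,t_1$. Substituting (\ref{eq:factors}) into (\ref{eq:hk}) therefore gives
\begin{equation}\label{eq:pairs}
\LG_L=\sum_PW(P),\qquad W(P)=\prod_cW_c(P),
\end{equation}
where $W_c(P)$ is read from the following table. The row is the factor of $\gamma$ at $c$ and the column is the factor of $\gamma'$.
$$
\begin{array}{c|ccc}
&1&b_c&1-b_c\\ \hline
1&t_0&1&t_0-1\\
a_c&1&t_1&1-t_1\\
1-a_c&t_0-1&1-t_1&t_0+t_1-2
\end{array}
$$
Note that $t_0+t_1-2=y+h$ and $t_0t_1=1+h$.

For example, let $D$ be the trefoil diagram obtained by closing the right strand of the braid $\sigma_1^3$. Its ascending paths have weights $a_2$ and $(1-a_2)(1-a_3)$, and its descending paths have weights $b_1b_3$ and $(1-b_1)(1-b_2)b_3$. The four pairs contribute $1$, $y$, $y$ and $y(y+h)$, whose sum is the polynomial $\Lambda_{{\bf T}(2,3)}$ of the introduction.

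In general $W(P)$ need not be symmetric in $t_0$ and $t_1$. To control it, assign {\em charges} $2,\,1,\,-1,\,-2$ to the table entries $t_0$, $t_0-1$, $1-t_1$, $t_1$ respectively, and charge $0$ to the entries $1$ and $t_0+t_1-2$.

\begin{lemma}\label{lem:charge}
For every pair $P$, the charges of the factors $W_c(P)$ sum to zero.
\end{lemma}

\begin{proof}
Give the three rows of the table the charges $1,-1,0$, in order, and do the same for the columns. The charge of each entry is the sum of the charges of its row and its column. By (\ref{eq:factors}), the rows contribute a total of $\un(\gamma)-\ov(\gamma)$, and the columns contribute $\ov(\gamma')-\un(\gamma')$. By Lemma \ref{lem:whitney} these are $-\varphi(D)$ and $\varphi(D)$.
\end{proof}

For a polynomial $f(t_0,t_1)$, let $\Sym f=\frac12\big(f(t_0,t_1)+f(t_1,t_0)\big)$, regarded as an element of $\Q[y,h]$.

\begin{prop}\label{prop:pair}
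For every pair $P=(\gamma,\gamma')$ we have $\Sym W(P)\succeq0$. Moreover, if $N=(|\gamma|+|\gamma'|)/2$, then $\Sym W(P)$ has degree $N$ in $y$, and it equals $y^N$ when $h=0$.
\end{prop}

\begin{proof}
Counting the entries of each kind, write
$$
W(P)=t_0^{p_0}\,t_1^{p_1}\,(t_0-1)^{r_0}(1-t_1)^{r_1}(y+h)^s .
$$
Counting turns gives $r_0+r_1+2s=2N$, and Lemma \ref{lem:charge} gives $r_1-r_0=2(p_0-p_1)$. Put
$$
\alpha=t_0(1-t_1)^2,\qquad\beta=t_1(t_0-1)^2,
$$
and let $d=|p_0-p_1|$, $p=\min(p_0,p_1)$ and $r=\min(r_0,r_1)$. Then $W(P)$ is the product of $(1+h)^py^r(y+h)^s$ with $\alpha^d$ if $p_0\geq p_1$, and with $\beta^d$ otherwise. Exchanging $t_0$ and $t_1$ fixes $y$ and $h$ and exchanges $\alpha$ and $\beta$, so in either case
\begin{equation}\label{eq:symW}
\Sym W(P)=(1+h)^p\,y^r\,(y+h)^s\,\frac{\alpha^d+\beta^d}2,\qquad r+s+d=N.
\end{equation}
Using $t_0+t_1=y+h+2$, we compute
\begin{align*}
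\alpha+\beta&=(t_0+t_1)(1+t_0t_1)-4t_0t_1=(2+h)y+h^2,\\
(\alpha-\beta)^2&=(t_0t_1-1)^2(t_0-t_1)^2=h^2\big((y+h)^2+4y\big).
\end{align*}
Both have non-negative coefficients, and hence so does
$$
\frac{\alpha^d+\beta^d}2=\frac1{2^d}\sum_{0\leq 2m\leq d}\binom d{2m}(\alpha+\beta)^{d-2m}(\alpha-\beta)^{2m}.
$$
This polynomial has degree at most $d$ in $y$, and equals $y^d$ when $h=0$. The proposition now follows from (\ref{eq:symW}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lg}]
If $L$ is split then $\Lambda_L=0$. Otherwise any positive diagram of $L$ is connected. By (\ref{eq:pairs}) and (\ref{eq:sym}), $\LG_L$ is a symmetric element of $\Z[t_0,t_1]$, so it lies in $\Z[t_0+t_1,t_0t_1]=\Z[y,h]$. By symmetry again,
\begin{equation}\label{eq:Lambda}
\Lambda_L=\sum_P\Sym W(P),
\end{equation}
and each term has non-negative coefficients by Proposition \ref{prop:pair}.
\end{proof}

The second part of Proposition \ref{prop:pair}, applied to (\ref{eq:Lambda}), also gives:

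\begin{cor}\label{cor:degree}
If $L$ is positive, then $\Lambda_L(y,h)$ and $\Lambda_L(y,0)$ have the same degree in $y$.
\end{cor}

\subsection{Behavior under twisting}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Fix $t$, and cut the diagram of $K_t$ open away from the twists. Number the full twists $1,\dots,t$. For $J\subset\{1,\dots,t\}$, let $D_J$ be the diagram in which the twists outside $J$ are replaced by parallel strands. This is a positive diagram of $K_{|J|}$. Define
$$
B_t=\sum_J(-1)^{t-|J|}\Lambda_{K_{|J|}}\in\Z[y,h].
$$
By binomial inversion these polynomials satisfy the stated formula, and we must show $B_t\succeq0$.

For a pair $P$ on the full diagram, let $J(P)$ be the set of twists in which at least one of its two paths turns. A path which goes straight at every crossing of a full twist leaves the twist exactly as it would leave a set of parallel strands. Thus $P$ induces a pair $P_J$ on $D_J$ whenever $J\supset J(P)$, and each pair on $D_J$ arises in this way from a unique $P$. The order of the passages at the remaining crossings is unchanged, so $W_c(P_J)=W_c(P)$ at those crossings.

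Let $\tau\notin J(P)$. The factors $W_c(P)$ at the crossings of $\tau$ all lie in $\{1,t_0,t_1\}$. Applying Lemma \ref{lem:charge} to the diagrams with and without $\tau$ shows that their total charge is zero. Their product is therefore $(t_0t_1)^{p_\tau}=(1+h)^{p_\tau}$ for some $p_\tau=p_\tau(P)\geq0$. By (\ref{eq:Lambda}),
$$
\Lambda_{K_{|J|}}=\sum_{P:\,J(P)\subset J}\Sym W(P_{J(P)})\prod_{\tau\in J-J(P)}(1+h)^{p_\tau}.
$$
Taking the alternating sum over $J$, we find that
$$
B_t=\sum_P\Sym W(P_{J(P)})\prod_{\tau\notin J(P)}\big((1+h)^{p_\tau}-1\big)\succeq0 .
$$
The assertion about $\delta_1$ follows from formula (\ref{eq:chain}) below, which expresses each coefficient of $-\rho_1$ as a non-negative linear combination of coefficients of $\Lambda$.
\end{proof}

\section{The $\rho_1$ invariant as a derivative}\label{sec:rho}

In this section the crossings of $D$ may have either sign, and we assume $\Delta_L\neq0$. For a function $f$ on Kauffman states, define its average
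$$
\langle f\rangle=\frac1{\Delta_L}\sum_S\epsilon(S)\,T^{\mathcal A(S)}f(S).
$$
By (\ref{eq:kauffman}), $\langle1\rangle=1$. We first rewrite Definition \ref{def:rho} in a form involving neither the matrix $G$ nor turning numbers.

\begin{prop}\label{prop:rho}
With notation as above,
$$
\rho_1=\Delta_L^2\Big(\langle\mathcal A\rangle-\sum_c\sigma\langle u_c\rangle\langle v_c\rangle\Big).
$$
\end{prop}

\begin{proof}
Write $A=A(T^\sigma,1)$, and put $k_e=g_{ee}-1$ for each strand $e$. Fix a crossing $c$ and let $X=T^\sigma$. The identities $G=I+AG$ and $G=I+GA$ say that for every strand $e$,
\begin{align*}
g_{ie}&=\delta_{ie}+Xg_{i^+,e}+(1-X)g_{j^+,e},& g_{je}&=\delta_{je}+g_{j^+,e},\\
g_{e,j^+}&=\delta_{e,j^+}+g_{ej}+(1-X)g_{ei},& g_{e,i^+}&=\delta_{e,i^+}+Xg_{ei},
\end{align*}
where $\delta_{ef}$ is the Kronecker symbol. The upper right identity gives
\begin{equation}\label{eq:g1}
g_{j^+,i}=g_{ji},\qquad g_{j^+,j}=k_j,\qquad g_{j,j^+}=k_{j^+}+1 .
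\end{equation}
The other three then give
\begin{equation}\label{eq:g2}
\begin{gathered}
k_{j^+}=k_j+(1-X)g_{ji},\qquad k_{i^+}=Xg_{i^+,i}=k_i-(1-X)g_{ji},\\
Xg_{i^+,j}=g_{ij}-(1-X)k_j .
\end{gathered}
\end{equation}
In particular, $k$ is a flow.

Next we compute the logarithmic derivatives of $\Pi(a,b)$ at $(T^\sigma,1)$ in two ways. Jacobi's formula for the derivative of a determinant gives
$$
\frac{\partial\log\Pi}{\partial a_c}=g_{j^+,i}-g_{i^+,i},\qquad\frac{\partial\log\Pi}{\partial b_c}=g_{i^+,j}-g_{j^+,j}.
$$
On the other hand, the corner weights of Lemma \ref{lem:deferred}(2) are $1,X,1,-X$ at this point, so
$$
X\frac{\partial\log\Pi}{\partial a_c}=\langle u_c\rangle,\qquad X\frac{\partial\log\Pi}{\partial b_c}=X\langle v_c\rangle+(1-X)\langle u_cv_c\rangle .
$$
Comparing these and using (\ref{eq:g1}) and (\ref{eq:g2}), we obtain
\begin{align}
\langle u_c\rangle&=Xg_{ji}-k_{i^+}=g_{ji}-k_i,\label{eq:u}\\
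(1-X)\langle u_cv_c\rangle&=g_{ij}-k_j-X\langle v_c\rangle.\label{eq:uv}
\end{align}

Now apply (\ref{eq:turning}) to the flow $k$ and average over $S$. Since $k_{j^+}-k_j=(1-X)g_{ji}$, equations (\ref{eq:uv}) and (\ref{eq:u}) give
\begin{align}
\sum_e\varphi_ek_e&=\sum_c\sigma\Big(k_{j^+}\langle u_c\rangle+(Xg_{ji}-k_{i^+})\langle v_c\rangle+g_{ji}(k_j-g_{ij})\Big)\nonumber\\
&=\sum_c\sigma\big(\langle u_c\rangle\langle v_c\rangle+\eta_c\big),\label{eq:avg}
\end{align}
where $\eta_c=k_{j^+}(g_{ji}-k_i)+g_{ji}(k_j-g_{ij})$. The same expression occurs in $R_1(c)$. Indeed, by (\ref{eq:g1}),
\begin{align*}
\sigma R_1(c)&=g_{ji}(k_j+k_{j^+}+1-g_{ij})-(k_i+1)k_{j^+}-\tfrac12\\
&=\eta_c+g_{ji}-k_{j^+}-\tfrac12 .
\end{align*}
By (\ref{eq:topbottom}) and (\ref{eq:u}), $\sum_c\sigma(g_{ji}-k_{j^+})=\sum_c\sigma\langle u_c\rangle$. Subtracting (\ref{eq:avg}), we conclude that
$$
\sum_cR_1(c)-\sum_e\varphi_e(k_e+\tfrac12)=\sum_c\sigma\langle u_c\rangle-\frac{w(D)+\varphi(D)}2-\sum_c\sigma\langle u_c\rangle\langle v_c\rangle .
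$$
The left side is $\rho_1/\Delta_L^2$, and the first two terms on the right add up to $\langle\mathcal A\rangle$ by (\ref{eq:grading}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
Substituting (\ref{eq:two}) into (\ref{eq:hk}) gives the state sum of \cite{chkt26},
$$
\LG_L=\sum_{S,S'}\epsilon(S)\epsilon(S')\,t_0^{p_0}t_1^{p_1},
$$
where $p_0=\sum_c\sigma(1-u_c(S))(1-v_c(S'))$ and $p_1=\sum_c\sigma u_c(S)v_c(S')$. By (\ref{eq:grading}),
$$
p_1-p_0=\mathcal A(S)+\mathcal A(S'),\qquad\text{so}\qquad\frac{p_0+p_1}2=p_1-\frac{\mathcal A(S)+\mathcal A(S')}2 .
$$
We evaluate at $(t_0,t_1)=(T^{-1},T)$, where $y=z^2$ and $h=0$. The first equation and (\ref{eq:kauffman}) recover the identity $\Lambda_L(z^2,0)=\nabla_L(z)^2$. Let $\vartheta=\frac12(t_0\partial_{t_0}+t_1\partial_{t_1})$. The second equation and Proposition \ref{prop:rho} give
$$
(\vartheta\,\LG_L)(T^{-1},T)=\Delta_L^2\Big(\sum_c\sigma\langle u_c\rangle\langle v_c\rangle-\langle\mathcal A\rangle\Big)=-\rho_1 .
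$$
Since $\vartheta h=1+h$ and $\vartheta y=(y-h)/2$, the chain rule yields
\begin{equation}\label{eq:chain}
-\rho_1=\frac{\partial\Lambda_L}{\partial h}(z^2,0)+\frac{z^2}2\,\frac{\partial\Lambda_L}{\partial y}(z^2,0).
\end{equation}
Differentiating $\Lambda_L(z^2,0)=\nabla_L(z)^2$ identifies the last term with $\frac z2\nabla_L\frac{d\nabla_L}{dz}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be a knot. Since $\nabla_K\in\Z[z^2]$, Theorem \ref{thm:deriv} shows that $\rho_1(K)\in\Z[z^2]$, so $\rho_1(K)$ is symmetric. For divisibility by $z^2=T^{-1}(1-T)^2$, it remains to check that $\rho_1(K)$ vanishes at $T=1$. At this value a particle simply follows the knot. Hence $g_{ee}=1$ for every strand, and $g_{ij}g_{ji}=0$ at every crossing. In (\ref{eq:avg}) we therefore have $k=0$ and $\eta_c=0$, so $\sum_c\sigma\langle u_c\rangle\langle v_c\rangle=0$. Also $\langle\mathcal A\rangle=T\,d\log\Delta_K/dT$ vanishes at $T=1$, because $\Delta_K$ is symmetric. Proposition \ref{prop:rho} now gives $\rho_1(K)(1)=0$.

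Suppose $K$ is positive. By Theorem \ref{thm:lg}, $\frac{\partial\Lambda_K}{\partial h}(z^2,0)\succeq0$. Dividing the formula of Theorem \ref{thm:deriv} by $z^2$ gives
$$
-\delta_1(K)\succeq\frac1{2z}\,\nabla_K\,\frac{d\nabla_K}{dz}.
$$
By Corollary \ref{cor:conway} the right side has non-negative coefficients, and if $g\geq1$ the coefficients of $1,z^2,\dots,z^{4g-2}$ are strictly positive. Finally, $\Lambda_K(y,0)$ has degree $2g$, so $\Lambda_K$ has degree $2g$ in $y$ by Corollary \ref{cor:degree}. By (\ref{eq:chain}), $\delta_1(K)$ has degree at most $4g-2$.
\end{proof}

\section{Proof of Lemma \ref{lem:deferred}}\label{sec:lemma}

We begin with part (1). The column of $A(a,b)$ indexed by the initial strand is zero, so we may delete that row and column from $I-A(a,b)$. View the remaining $2n$ columns as linear forms on the lattice $\Z^{2n}$ of functions $k$ on strands which vanish on the initial strand. Each crossing $c$ contributes the columns $i^+$ and $j^+$. The first is the form $\ell_c$, and the sum of the two is
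$$
\partial_c(k)=k_{i^+}+k_{j^+}-k_i-k_j .
$$
Thus $\Pi(a,b)$ is, up to a fixed sign, the determinant of the $2n$ forms $\ell_c$ and $\partial_c$.

Since $D$ is connected and each crossing has two incoming and two outgoing strands, there is a directed path from any crossing $c$ to the final strand. The map $\partial=(\partial_c)_c:\Z^{2n}\to\Z^n$ sends the indicator function of such a path to the basis vector indexed by $c$. Hence $\partial$ is onto, and its kernel is $F$. Extend the given basis of $F$ to a basis of $\Z^{2n}$ using these $n$ paths. In this basis the matrix of the forms $\ell_c,\partial_c$ is block triangular, with diagonal blocks $(\ell_c(k^m))$ and the identity. The change of basis has determinant $\pm1$ and does not involve $a$ or $b$, which proves (1).

For part (2), use the basis of $F$ in which $H$ runs over the indicator functions of the inner regions. By (\ref{eq:corners}),
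$$
\sigma\ell_c=H_{00}-a_cH_{10}-b_cH_{01}-(1-a_c-b_c)H_{11}.
$$
Expanding the determinant, we get
$$
\Pi(a,b)=\pm\sum_S\operatorname{sgn}(S)\,(-1)^{\operatorname{top}(S)}\prod_c\omega_c(S).
$$
Here $\operatorname{top}(S)$ is the number of top corners chosen by $S$, and $\operatorname{sgn}(S)$ is the sign of $S$ as a bijection from crossings to inner regions. Kauffman's sign rule, a consequence of his Clock Theorem, states that $\operatorname{sgn}(S)(-1)^{\operatorname{top}(S)}$ is independent of $S$ \cite{kau83}. Therefore (2) holds up to one overall sign.

To determine that sign, set every $a_c$ and $b_c$ equal to $1/3$. All the weights $\omega_c(S)$ are then positive. The matrix $A(a,b)$ describes an honest random walk, which can reach the final strand from every strand and stops there. Its spectral radius is thus less than one, so $\Pi(a,b)>0$. The overall sign is therefore $+1$. \qed

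\end{document}
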